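# Stable light bullets: skew stabilization in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study, for $x\in\mathbb R^3$, the cubic-quintic complex Ginzburg–Landau equation
$$u_t=\bigl(i+\varepsilon(1-b)\bigr)\bigl(\Delta u+4|u|^2u-3|u|^4u\bigr)-\varepsilon\delta u+2\varepsilon(1+b)(1-|u|^2)|u|^2u .$$
If $\delta$ is close to $1-b$, on the appropriate side, and $\varepsilon$ is small, it has a radial pulse whose modulus is nearly $1$ on a large ball and decays exponentially outside.

This pulse is linearly unstable for $b<1/3$ and for $1/2<b<1$. For $1/3<b<1/2$ it is asymptotically stable, up to translation and phase, under arbitrary small $H^2$ perturbations. Stability survives every small change of the coefficients, isotropic or not.

This proves that stable three-dimensional dissipative solitons exist in this model, a fact previously supported by numerical and formal computations.

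## 1. Introduction

In [GSA], Grelu, Soto-Crespo and Akhmediev reported numerically stable solutions of a Ginzburg–Landau equation which are localized in all three directions. In optics they are called dissipative light bullets. They are the three-dimensional counterparts of the structures found by Thual and Fauve [TF], and their stability has been explored by variational approximations [SA] and by numerical spectral analysis [M+]. The model is
$$u_t=\sum_{j=1}^3m_{0j}\,\partial_j^2u+m_1u+m_2|u|^2u+m_3|u|^4u,\qquad x\in\mathbb R^3,\tag{1.1}$$
with complex coefficients. We assume $\operatorname{Re}m_{0j}>0$.

A *pulse* is a solution $e^{i\omega t}U(x)$ with $0\ne U\in H^2(\mathbb R^3)$. We call it *stable* if there are $C,\gamma>0$ with the following property. Whenever $d=\|u(0)-U\|_{H^2}$ is small enough, the solution $u$ is global, and there are $\theta\in\mathbb R$, $y\in\mathbb R^3$ such that
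$$|\theta|+|y|\le Cd,\qquad \|u(t)-e^{i(\omega t+\theta)}U(\cdot-y)\|_{H^2}\le Cde^{-\gamma t}.$$
To our knowledge, the existence of a stable pulse of (1.1) has not been proved for any choice of the coefficients.

We first treat the family
$$u_t=(i+\varepsilon\beta)\bigl(\Delta u+4|u|^2u-3|u|^4u\bigr)-\varepsilon\delta u+2\varepsilon(1+b)(1-|u|^2)|u|^2u,\tag{1.2}$$
where $b<1$ and $\beta=1-b$. For $\varepsilon=0$, it has standing waves $e^{i\omega t}Q(x)$ with $0<\omega<1$. When
$$\nu=1-\omega$$
is small, $Q$ has a shelf of height nearly $1$ and of radius $R\sim1/\nu$. Our results are the following.

**Theorem (Theorem 4.1).** *Let $b\ne1/3$. For every small $\nu>0$ there is a number $\delta=\beta+\frac12(3b-1)\nu+o(\nu)$ such that, for all small $\varepsilon>0$, equation (1.2) has a radial, exponentially decaying pulse with $U=Q+O(\varepsilon)$ in $H^2$. These numbers $\delta$ fill a one-sided neighborhood of $\beta$.*

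**Theorem (Theorem 5.4).** *Fix $b$, then take $\nu$ small, then $\varepsilon$ small. The pulse is stable if $1/3<b<1/2$. It has a positive eigenvalue if $b<1/3$, and nonreal eigenvalues of positive real part if $1/2<b<1$.*

**Proposition (Proposition 6.1).** *Equation (1.1) has a stable pulse for a nonempty open set of coefficients in $\mathbb C^6$.*

The smallness thresholds are not explicit. We do not treat $b=1/3$ or $b=1/2$, nor the degenerate model without transverse diffusion.

Here is an informal account of the mechanism. For $b=-1$, the right side of (1.2) is, in a rotating frame, a complex multiple of a gradient, and the pulse is a critical nucleus which shrinks or swells. The last term of (1.2) is the skew, that is non-variational, term. If $M(\omega)=\int Q^2$ and $\omega$ drifts slowly, the balance of $\int|u|^2$ gives
$$M'(\omega)\,\dot\omega\approx2\varepsilon M(\omega)\bigl(\Gamma(\omega)-\delta\bigr),$$
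with a function $\Gamma$ computed below. A zero of $\Gamma-\delta$ selects the pulse, and the sign of $\Gamma'$ decides the fate of the shrinking-swelling mode. On a large shelf, $\Gamma'\to(1-3b)/2$.

This is the skew stabilization of de Mottoni and Schatzman [dMS], who worked on the line with nearly real coefficients. There the instability to be overcome is exponentially small in the width of the shelf, so a tiny skew term suffices. In dimension three the instability comes from curvature, and the skew term has to be a definite fraction of the dissipation. This is why we work near the Schrödinger limit.

A new difficulty then appears. The pulse resembles a drop of almost ideal liquid, with many weakly damped oscillations which the skew term may excite. An oscillation of frequency $\tau$, with amplitude component $v$ and phase component $w$, is damped if
$$\tau\bigl(\|w\|^2-b\|v\|^2\bigr)+c\,(v,w)>0,$$
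where $c$ is of order $\nu$. Since $b$ must exceed $1/3$, we need $\|v\|^2/\|w\|^2$ to stay below $3$. We prove that on a flat wall this ratio never exceeds $2$, whatever the wave number and the frequency. This is the origin of the threshold $1/2$.

Section 2 describes $Q$ and its linearization. Section 3 determines the sign of the damping of the oscillations. The pulse is constructed in section 4, its stability is decided in section 5, and section 6 passes to general coefficients. The inequality for the flat wall is proved in the appendix.

We close with earlier work. From [dMS] we take the large shelf, the rescaling of the imaginary part, and the idea of reading the critical eigenvalue from the derivative of the solvability condition along the family of stretched pulses. The selection of a Schrödinger soliton by weak dissipation was found formally by Malomed [Mal] and by Fauve and Thual [FT]. Stability in that limit was proved on the line by Kapitula and Sandstede [KS], using the Evans function. In higher dimension, Cipolatti, Dickstein and Puel [CDP] construct standing waves for a single power nonlinearity. Correia and Figueira [CF] treat two powers and describe even the existence of standing waves as largely open.

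Our information on $Q$ comes from Lewin and Rota Nodari [LR]; see also [KOPV]. The frequencies in Lemma 3.1 are those of Rayleigh's drop [Ra], and are familiar in the physics of superfluid droplets [MFH]. Lemma 5.1 is an exact form of the classical perturbation formula for Hamiltonian eigenvalues [Mac]. The first order factorizations of the appendix are of the kind used by Martel [Mar] for the cubic-quintic equation on the line.

## 2. The scalar equation and its linearization

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and the norm of $L^2$. In sections 2 and 3, asymptotics refer to $\nu\to0$, and $C$ is independent of $\nu$ and of the degree $\ell$ introduced below. The scalar equation is
$$\Delta Q-\omega Q+4Q^3-3Q^5=0,\tag{2.1}$$
and we set
$$L_\pm=-\Delta+V_\pm,\qquad V_+=\omega-12Q^2+15Q^4,\qquad V_-=\omega-4Q^2+3Q^4 .$$

The next lemma is [LR, Theorems 2 and 4] for the powers $3$ and $5$ in dimension $3$. In their notation, $Q(x)=\frac2{\sqrt3}u_\mu(4x/\sqrt3)$ and $\omega=16\mu/3$.

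**Lemma 2.1.** *For $0<\omega<1$, equation (2.1) has a unique positive radial solution tending to $0$ at infinity. It is decreasing and decays exponentially, and*
$$\ker L_-=\mathbb RQ,\qquad \ker L_+=\operatorname{span}\{\partial_1Q,\partial_2Q,\partial_3Q\}.$$
*Define $R$ by $Q(R)^2=1/2$, and let $q(z)=(1+e^{2z})^{-1/2}$. Then*
$$\nu R\to1,\qquad \nu^3M\to4\pi/3,\qquad \nu^4M'\to4\pi,\qquad \sup_{r\ge0}|Q(r)-q(r-R)|\to0 .$$

By the implicit function theorem, $Q$ depends smoothly on $\omega$ in $H^2$, and $\Lambda=\partial_\omega Q$ solves $L_+\Lambda=-Q$. Since $Q>0$, we have $L_-\ge0$. Define
$$N=\int|\nabla Q|^2,\qquad c=\frac{2(1+b)N}{3M},\qquad \Gamma=\beta\omega+c .$$

**Lemma 2.2.** *We have $\int(Q^4-Q^6)=N/3$, and*
$$c=\tfrac12(1+b)\nu+o(\nu),\qquad \Gamma'=2-\frac{cM'}M\longrightarrow\frac{1-3b}2 .$$

*Proof.* Multiplication of (2.1) by $Q$ and Pohozaev's identity give
$$N+\omega M=\int(4Q^4-3Q^6),\qquad N/3+\omega M=\int(2Q^4-Q^6).$$
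Hence $\int Q^4=\omega M$ and $\int Q^6=\omega M-N/3$. The action $N/2+\omega M/2-\int Q^4+\frac12\int Q^6$ therefore equals $N/3$. Its derivative in $\omega$ is $M/2$, so $N'=3M/2$. This gives the formula for $\Gamma'$ and, by Lemma 2.1, $N\sim\pi\nu^{-2}$. The limits follow. ∎

We now describe the flat wall. Let $s=q^2$, so that $s'=-2s(1-s)$, and let
$$W_+=1-12s+15s^2,\quad W_-=1-4s+3s^2,\quad D_+=\partial_z+1-3s,\quad D_-=\partial_z+1-s .$$
A direct computation gives
$$D_\pm^*D_\pm=-\partial_z^2+W_\pm,\qquad D_+D_+^*=-\partial_z^2+1+3s^2,\qquad D_-D_-^*=-\partial_z^2+1-s^2.\tag{2.2}$$
The kernel of $D_+$ is spanned by $\sigma_0=-q'=q(1-s)$, with $\|\sigma_0\|^2=1/4$ and $(\sigma_0,q)=1/2$. As $D_+D_+^*\ge1$, the nonzero spectrum of $D_+^*D_+$ lies in $[1,\infty)$. Thus
$$\|D_+\phi\|^2\ge\|\phi\|^2-4(\phi,\sigma_0)^2,\qquad\phi\in H^1(\mathbb R).\tag{2.3}$$

Put $z=r-R$. On functions $(R/r)\phi(z)Y_\ell$, where $Y_\ell$ is a spherical harmonic of degree $\ell$, the operators $L_\pm$ act as
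$$L_\pm^\ell=-\partial_z^2+\ell(\ell+1)r^{-2}+V_\pm$$
in $L^2(-R,\infty)$, with a Dirichlet condition. We extend functions of $z$ by zero. By Lemma 2.1, $V_\pm-W_\pm\to0$ uniformly on $(-R,\infty)$. Set
$$k=\frac{\ell+1}R,\quad n_\ell=(\ell-1)(\ell+2),\quad g=\frac rRQ,\quad\sigma=-\frac rRQ',\quad H=\Bigl(\frac rR\Bigr)^\ell g .$$
Equation (2.1), its derivative, and the harmonicity of $r^\ell Y_\ell$ give
$$L_-^0g=0,\qquad L_+^\ell\sigma=n_\ell\,\frac\sigma{r^2},\qquad L_-^\ell H=\frac{2\ell}R\Bigl(\frac rR\Bigr)^{\ell-1}\sigma.\tag{2.4}$$
In particular $L_+^\ell\ge0$ for $\ell\ge1$, because $\sigma$ is a positive element of $\ker L_+^1$.

**Lemma 2.3.** *The following hold for small $\nu$.*

*(i) $\sigma\to\sigma_0$ locally uniformly, $0\le\sigma\le C(r/R)^2e^{-|z|/2}$, and $Q\le Ce^{-z/2}$ for $z\ge0$.*

*(ii) If $\phi\perp\sigma$, then $(L_+^\ell\phi,\phi)\ge\frac12\|\phi\|^2$ for every $\ell\ge0$.*

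*(iii) If $\ell\ge1$ and $k\le1$, then $L_-^\ell\ge k^2/C$.*

*Proof.* (i) Lemma 2.1 and (2.1) give $Q(R+\cdot)\to q$ in $C^2_{\rm loc}$. Fix $z_0$ such that $V_+\ge2$ for $z\le-z_0$ and $V_\pm\ge1/2$ for $z\ge z_0$, for all small $\nu$.

The function $-Q'/r$ is a smooth radial solution of $(-\Delta+V_+)\phi=0$ in $\mathbb R^5$, and it is $O(1/R)$ for $|z|\le z_0$. The function $\cosh(r/2)$ is a supersolution for $z\le-z_0$, and $e^{-r/2}$ is one for $z\ge z_0$. The maximum principle gives $-Q'/r\le CR^{-1}e^{-|z|/2}$. The barrier $e^{-r/2}$ also applies to the equation $L_-Q=0$.

(ii) We have $(L_+^\ell\phi,\phi)\ge\|D_+\phi\|^2-o(1)\|\phi\|^2$ and $\sigma\to\sigma_0$ in $L^2$. Apply (2.3).

(iii) Since $L_-^0\ge0$, we have $(L_-^\ell\phi,\phi)\ge\frac18k^2\int_{r<2R}\phi^2$. We also have $(L_-^\ell\phi,\phi)\ge\frac12\int_{r>2R}\phi^2-C\int_{r<2R}\phi^2$. Combine the two. ∎

The linearization of (1.2) for $\varepsilon=0$, in the rotating frame, is
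$$\mathcal A_0(Z_1,Z_2)=(L_-Z_2,-L_+Z_1).$$
The next lemma is classical [We]; we recall its proof.

**Lemma 2.4.** *For small $\nu$, all eigenvalues of $\mathcal A_0$ are imaginary. Outside $\pm i[\omega,\infty)$, the spectrum consists of isolated eigenvalues of finite multiplicity. The generalized kernel has the basis $(0,Q)$, $(\Lambda,0)$, $(\partial_jQ,0)$, $(0,x_jQ)$, $j=1,2,3$.*

*Proof.* By Lemma 2.3(ii), $L_+$ has at most one negative eigenvalue. We have $(L_+\Lambda,\Lambda)=-M'/2<0$, and $Q^\perp$ is $L_+$-orthogonal to $\Lambda$. Hence $L_+\ge0$ on $Q^\perp$.

If $\mathcal A_0Z=\lambda Z$ with $\lambda\neq0$ and $Z\neq0$, then $Z_1\perp Q$ and $Z_2\notin\mathbb CQ$. Moreover
$$(L_+Z_1,Z_1)=-(\lambda/\bar\lambda)(L_-Z_2,Z_2).$$
So $\lambda$ is imaginary.

The second assertion holds because $\mathcal A_0$ is a relatively compact perturbation of its limit at infinity. Finally, $L_+\Lambda=-Q$ and $L_-(x_jQ)=-2\partial_jQ$ give the Jordan chains. They cannot be prolonged, since $(\Lambda,Q)=M'/2$ and $(x_jQ,\partial_jQ)=-M/2$ do not vanish. ∎

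## 3. The oscillations of the shelf

A *mode* of frequency $\tau>0$ is a nonzero pair of real $H^2$ functions such that
$$L_+v=\tau w,\qquad L_-w=\tau v .$$
Its energy
$$E=\tau(v,w)=(L_+v,v)=(L_-w,w)$$
is positive, since $w\in\mathbb RQ$ would force $v=w=0$. Section 5 will show that the damping of a mode is governed by the operator
$$X=L_+-bL_-+c,$$
for which
$$(Xv,w)=\tau\bigl(\|w\|^2-b\|v\|^2\bigr)+c\,(v,w).\tag{3.1}$$
These quantities split over spherical harmonics. We may therefore consider modes of a given degree $\ell$, viewed as functions of $z$, and normalize them by $\|v\|=1$.

Write $v=\alpha\sigma+v_\perp$ with $v_\perp\perp\sigma$; then $|\alpha|\le C$. By (2.4), $L_+^\ell v_\perp=\tau w-\alpha n_\ell\sigma/r^2$. Lemma 2.3 gives
$$\|v_\perp\|\le C\bigl(\tau\|w\|+k^2\bigr),\qquad E=\alpha n_\ell\,(v,\sigma/r^2)+\tau(w,v_\perp).\tag{3.2}$$

We begin with the slow modes.

**Lemma 3.1.** *Consider a sequence $\nu\to0$ and modes of arbitrary degrees $\ell$, with $\|v\|=1$, $\|w\|$ bounded and $\tau\to0$. Then eventually $\ell\ge2$, and*
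$$\tau^2\sim\frac{\ell n_\ell}{R^3},\qquad\|w\|^2\sim\frac{n_\ell}{\ell(2\ell+3)},\qquad\frac{(v,w)}\tau\sim\frac R\ell.\tag{3.3}$$
*Consequently*
$$\frac{(Xv,w)}\tau=\frac{\Phi(\ell)}{\ell(2\ell+3)}+o(1),\qquad\Phi(\ell)=(1-2b)\ell^2+2(1-b)\ell+\frac{3b-1}2 .\tag{3.4}$$

*Proof.* We have $E\to0$, while
$$E=\|D_+v\|^2+\ell(\ell+1)\|v/r\|^2+o(1).$$
By (2.3), after changing signs, $v\to2\sigma_0$ in $L^2$. It follows that $k\to0$ and $\alpha\to2$.

*Step 1: $\tau\le Ck^{3/2}$.* Let $a=\max(k,\tau)$, so that $1/R\le a\to0$. Take $\chi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$, and let $\phi=g\,\chi(az)$. Then
$$L_-^\ell\phi=-2ag'\chi'(az)-a^2g\chi''(az)+\ell(\ell+1)\phi/r^2,\qquad g'=Q/R-\sigma .$$
By Lemma 2.3(i), $\|L_-^\ell\phi\|\le Ca^{3/2}$ and $\|\phi\|\le Ca^{-1/2}$. By (3.2),
$$(v,\phi)=\alpha(\sigma,\phi)+O(a^{1/2})\to1 .$$
The relation $\tau(v,\phi)=(w,L_-^\ell\phi)$ gives $\tau\le Ca^{3/2}$. Hence eventually $a=k$, and $\tau\le Ck^{3/2}$.

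*Step 2: $\ell\ge2$.* Since $(r/R)^\ell\le e^{k|z|}$, Lemmas 2.1 and 2.3(i) give
$$\|H\|^2\sim\frac R{2\ell+3},\qquad(\sigma,H)\to\frac12 .$$
Together with (3.2), this shows that $(v,H)\to1$. On the other hand, $\tau(v,H)=(w,L_-^\ell H)$. For $\ell=0$ the right side vanishes. For $\ell=1$ it equals $2(w,\sigma)/R$, which also vanishes, because $\tau(w,\sigma)=(v,L_+^1\sigma)=0$. So $\ell\ge2$.

*Step 3: the asymptotics.* Let $A=\alpha\tau R/(2\ell)\sim\tau R/\ell$. By (2.4),
$$L_-^\ell(w-AH)=\tau v_\perp+\alpha\tau\bigl(1-(r/R)^{\ell-1}\bigr)\sigma .$$
Since $|1-(r/R)^{\ell-1}|\le k|z|e^{k|z|}$, the right side has norm at most $C\tau k$. Lemma 2.3(iii) gives
$$\|w-AH\|^2\le C\tau^2k^{-2},\qquad\bigl(L_-^\ell(w-AH),w-AH\bigr)\le C\tau^2 .$$
By (2.4), $(L_-^\ell H,H)\sim\ell/R$. The corresponding quantities for $AH$ are thus of the larger orders $\tau^2k^{-3}$ and $\tau^2k^{-1}$. Therefore
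$$\|w\|^2\sim\frac{\tau^2R^3}{\ell^2(2\ell+3)},\qquad E\sim\frac{\tau^2R}\ell .$$
The second relation in (3.2) gives $E=n_\ell R^{-2}(1+o(1))+O(k^3)$, so $E\sim n_\ell R^{-2}$. This proves (3.3).

Finally $cR\to(1+b)/2$, so (3.1) yields
$$\frac{(Xv,w)}\tau=\frac{n_\ell}{\ell(2\ell+3)}-b+\frac{1+b}{2\ell}+o(1),$$
which is (3.4). ∎

We can now treat all modes at once, including any which might be embedded in the essential spectrum.

**Theorem 3.2.** *Let $1/3<b<1/2$. For small $\nu$, every mode satisfies $(Xv,w)>0$.*

*Proof.* Otherwise there are a sequence $\nu\to0$ and modes of degrees $\ell$ with $\|v\|=1$ and $(Xv,w)\le0$. Since $c>0$ and $(v,w)>0$, relation (3.1) gives $\|w\|^2\le b$. The identity
$$\tau\bigl(\|v\|^2-\|w\|^2\bigr)=\int(V_--V_+)\,vw\tag{3.5}$$
then shows that $\tau$ is bounded. No subsequence has $\tau\to0$: by (3.4), we would get
$$(Xv,w)/\tau\ge\tfrac27(1-2b)+o(1).$$
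So we may assume $\tau\to\tau_0>0$.

The energy $E$ is bounded. Hence $v$ and $w$ are bounded in $H^1(\mathbb R)$, and $\ell(\ell+1)(\|v/r\|^2+\|w/r\|^2)$ is bounded. Along a subsequence, $(v,w)\to(v_0,w_0)$ weakly in $H^1$ and locally uniformly, and $\ell/R\to k_0\in[0,\infty]$. If $k_0=\infty$, then $v_0=w_0=0$. Otherwise
$$(-\partial_z^2+k_0^2+W_+)v_0=\tau_0w_0,\qquad(-\partial_z^2+k_0^2+W_-)w_0=\tau_0v_0 .$$
In both cases, Lemma 7.1 gives $\|v_0\|^2\le2\|w_0\|^2$.

We pass to the limit in (3.5). Uniformly in $z$,
$$V_--V_+=12s(1-s)-4s+o(1).$$
The first term decays at both ends, so its contribution converges. For the second, test the equation for $w$ with $sw$:
$$\tau\int svw=\int s\Bigl(w'^2+\frac{\ell(\ell+1)}{r^2}w^2\Bigr)+\int\Bigl(sV_--\frac{s''}2\Bigr)w^2 .$$
The first integral is weakly lower semicontinuous. The second converges, because $sW_--s''/2$ tends to $0$ at both ends. The same identity holds for the limit, so
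$$\liminf\int svw\ge\int sv_0w_0 .$$
It follows that
$$1-b\le\limsup\bigl(\|v\|^2-\|w\|^2\bigr)\le\frac1{\tau_0}\int(W_--W_+)v_0w_0=\|v_0\|^2-\|w_0\|^2\le\|w_0\|^2\le b .$$
This contradicts $b<1/2$. ∎

The upper threshold cannot be improved.

**Lemma 3.3.** *Let $1/2<b<1$, and fix $\ell\ge2$ with $\Phi(\ell)<0$. For small $\nu$, there is a mode of degree $\ell$ and frequency $\tau<\omega$ such that all modes with this degree and frequency satisfy $(Xv,w)<0$.*

*Proof.* Here constants may depend on $\ell$, and we drop the superscript $\ell$. The operators $L_\pm$ are positive, injective, and have essential spectrum $[\omega,\infty)$, so they are invertible. Define $\tau$ by
$$\tau^{-2}=\sup_\phi\frac{(\phi,L_-^{-1}\phi)}{(L_+\phi,\phi)}=\bigl\|L_-^{-1/2}L_+^{-1}L_-^{-1/2}\bigr\| .$$
We have $(L_+\sigma,\sigma)\le CR^{-2}$ and $(\sigma,L_-^{-1}\sigma)\ge(\sigma,H)^2/(L_-H,H)\ge R/C$. Thus $\tau^2\le Ck^3$.

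The number $\tau^{-2}$ belongs to the spectrum of $L_-^{-1}L_+^{-1}$. This operator is a compact perturbation of $(-\partial_z^2+\ell(\ell+1)r^{-2}+\omega)^{-2}$. Since $\tau<\omega$, the number $\tau^{-2}$ is an eigenvalue. A real eigenfunction $w$ and $v=\tau L_+^{-1}w$ form a mode.

Take any mode of this degree and frequency, with $\|v\|=1$. By Lemma 2.3(iii),
$$k^2\|w\|^2\le CE\le C\tau\|w\|,$$
so $\tau\|w\|\le Ck$. Then (3.2) gives $\|v_\perp\|\le Ck$ and $E\le Ck^2$, whence $\|w\|\le C$. Lemma 3.1 applies, and (3.4) concludes the proof. ∎

## 4. Existence of pulses

Write
$$f(\rho)=4\rho-3\rho^2,\qquad h(\rho)=-\delta+(6-2b)\rho-(5-b)\rho^2 .$$
In the frame rotating with frequency $\omega$, equation (1.2) reads $u_t=F(u)$, where
$$F(u)=i\bigl(\Delta u-\omega u+f(|u|^2)u\bigr)+\varepsilon\bigl(\beta\Delta u+h(|u|^2)u\bigr).$$

**Theorem 4.1.** *Let $b\ne1/3$, let $\nu$ be small, and set $\omega_0=1-\nu$ and $\delta=\Gamma(\omega_0)$. For small $\varepsilon>0$, equation (1.2) has a smooth, radial, exponentially decaying pulse $e^{i\omega_\varepsilon t}U$ with*
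$$\|U-Q\|_{H^2}=O(\varepsilon),\qquad\omega_\varepsilon=\omega_0+O(\varepsilon^2).$$
*Moreover $\delta=\beta+\frac12(3b-1)\nu+o(\nu)$, and $\nu\mapsto\delta$ is strictly monotone.*

*Proof.* The last sentence follows from Lemma 2.2, which also gives $\Gamma'(\omega_0)\ne0$ and $\delta>0$.

Put $U=\xi+i\varepsilon\eta$ and $\rho=\xi^2+\varepsilon^2\eta^2$. Then $F(U)=0$ becomes $G_1=G_2=0$, where
$$\begin{aligned}G_1&=\Delta\xi-\omega\xi+f(\rho)\xi+\varepsilon^2\bigl(\beta\Delta\eta+h(\rho)\eta\bigr),\\ G_2&=\Delta\eta-\omega\eta+f(\rho)\eta-\bigl(\beta\Delta\xi+h(\rho)\xi\bigr).\end{aligned}$$
We write $\xi=Q_\omega+\tilde\xi$. The unknowns are $\omega$ and the radial functions $\tilde\xi,\eta\in H^2$, with $\eta\perp Q_{\omega_0}$. The map $G$ is smooth in these unknowns and in $\varepsilon^2$, with values in radial $L^2$ functions.

For $\varepsilon=0$ and $\tilde\xi=0$, the component $G_1$ vanishes, and
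$$G_2=-L_-\eta-\beta\Delta Q_\omega-h(Q_\omega^2)Q_\omega .$$
By (2.1) and Lemma 2.2, for all $\eta$ and $\omega$,
$$(G_2,Q_\omega)=-M(\omega)\bigl(\Gamma(\omega)-\delta\bigr).\tag{4.1}$$
Hence $G_2=0$ has a unique solution $\eta_0\perp Q$ at $\omega=\omega_0$.

At this point the differential of $G$ is triangular. Its first diagonal block is $-L_+$, which is invertible on radial functions. In the second block, $-L_-$ is invertible on $Q^\perp$, and (4.1) gives $(\partial_\omega G_2,Q)=-M\Gamma'\ne0$. The implicit function theorem yields $U$ and $\omega_\varepsilon$.

By elliptic regularity, $U$ belongs to every $H^m$. At infinity,
$$\Delta U=(\zeta+o(1))U,\qquad\zeta=\frac{i\omega_\varepsilon+\varepsilon\delta}{i+\varepsilon\beta},\qquad\operatorname{Re}\zeta>0 .$$
Kato's inequality and the maximum principle give exponential decay. ∎

## 5. Stability of the pulse

In this section $\nu$ is fixed and small, $\omega=\omega_0$, and $\varepsilon\to0$. Identify $\mathbb C$ with $\mathbb R^2$, let $J$ be the matrix of multiplication by $i$, and let $\rho=|U|^2$. The linearization at $U$ is
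$$\mathcal A_\varepsilon=-J\mathcal H-\varepsilon\mathcal K,$$
with the symmetric operators
$$\mathcal H=-\Delta+\omega_\varepsilon-f(\rho)-2f'(\rho)UU^T,\qquad\mathcal K=-\beta\Delta-h(\rho)-2h'(\rho)UU^T .$$
We complexify it, with domain $H^2(\mathbb R^3;\mathbb C^2)$. Then $\|\mathcal A_\varepsilon-\mathcal A_0\|_{H^2\to L^2}=O(\varepsilon)$.

For $\varepsilon>0$, the operator $\mathcal A_\varepsilon$ generates an analytic semigroup. Its limit at infinity has spectrum
$$\{\pm i(t+\omega_\varepsilon)-\varepsilon(\beta t+\delta):t\ge0\}.$$
So the spectrum of $\mathcal A_\varepsilon$ in $\operatorname{Re}\lambda>-\varepsilon\delta$ consists of isolated eigenvalues of finite multiplicity.

Half the matrix trace of $\mathcal K$ is the scalar operator
$$X_\varepsilon=-\beta\Delta+\delta-(12-4b)\rho+(15-3b)\rho^2 .$$
Since $\delta=\beta\omega+c$, it converges to the operator $X$ of section 3, in norm from $H^2$ to $L^2$.

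**Lemma 5.1.** *For $Z,Z'\in H^2$,*
$$(J\mathcal A_\varepsilon Z,Z')+(JZ,\mathcal A_\varepsilon Z')=-2\varepsilon(X_\varepsilon JZ,Z').\tag{5.1}$$
*In particular, if $Z=(v,iw)$ is an eigenvector with eigenvalue $\lambda$, then*
$$\operatorname{Re}\lambda\ \operatorname{Re}(v,w)=-\varepsilon\operatorname{Re}(X_\varepsilon v,w).\tag{5.2}$$

*Proof.* The terms containing $\mathcal H$ cancel, which leaves $-\varepsilon((J\mathcal K+\mathcal KJ)Z,Z')$. Every symmetric $2\times2$ matrix $S$ satisfies $JS+SJ=(\operatorname{tr}S)J$, and (5.1) follows.

For (5.2), take $Z'=Z$ and use $(JZ,Z)=-2i\operatorname{Re}(v,w)$ and $(X_\varepsilon JZ,Z)=-2i\operatorname{Re}(X_\varepsilon v,w)$. ∎

Fix $\kappa>0$ such that $0$ is the only point of the spectrum of $\mathcal A_0$ in $|\lambda|\le\kappa$.

**Lemma 5.2.** *For small $\varepsilon$, the spectrum of $\mathcal A_\varepsilon$ in $|\lambda|\le\kappa$ consists of the semisimple eigenvalue $0$, with eigenspace $\operatorname{span}\{JU,\partial_1U,\partial_2U,\partial_3U\}$, and of the real eigenvalues*
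$$\lambda_0=\frac{2\varepsilon M\Gamma'}{M'}+o(\varepsilon),\qquad\lambda_j=-\frac{4\varepsilon\beta N}{3M}+o(\varepsilon),\quad j=1,2,3 .$$

*Proof.* The Riesz projection $\mathcal P_\varepsilon$ of the disk converges to $\mathcal P_0$, in norm from $L^2$ to $H^2$, and it commutes with rotations. By Lemma 2.4, its range is the sum of four invariant planes. One consists of radial functions, and the others of radial functions multiplied by $x_j$.

Each plane has a real basis $Z=\mathcal P_\varepsilon(v,0)$, $Z'=\mathcal P_\varepsilon(0,w)$, where $(v,w)$ is the pair $\Lambda,Q$ or the pair $\partial_jQ,x_jQ$. Each contains a null vector, $JU$ or $\partial_jU$. The other eigenvalue in the plane is therefore the trace of $\mathcal A_\varepsilon$ on it.

The form $(JZ,Z')$ is antisymmetric on real vectors, so the left side of (5.1) is this trace times $(JZ,Z')$. Hence the trace equals
$$-2\varepsilon\,\frac{(Xv,w)}{(v,w)}+o(\varepsilon).$$
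It remains to compute
$$(X\Lambda,Q)=-M+\frac{cM'}2=-\frac{M\Gamma'}2,\qquad(\Lambda,Q)=\frac{M'}2,$$
$$(X\partial_jQ,x_jQ)=\frac{2bN}3-\frac{cM}2=-\frac{\beta N}3,\qquad(\partial_jQ,x_jQ)=-\frac M2 .$$
The four traces are nonzero, so $0$ is semisimple. ∎

The other eigenvalues are handled by a compactness argument, which allows them to approach the essential spectrum of $\mathcal A_0$.

**Lemma 5.3.** *If $1/3<b<1/2$ and $\varepsilon$ is small, $\mathcal A_\varepsilon$ has no eigenvalue with $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge\kappa$. If $1/2<b<1$ and $\varepsilon$ is small, it has a nonreal eigenvalue with $\operatorname{Re}\lambda>0$.*

*Proof.* Let $\varepsilon_n\to0$, and let $Z_n=(v_n,iw_n)$ be eigenvectors of norm $1$, with eigenvalues $\lambda^{(n)}$. By conjugation, we may assume $\operatorname{Im}\lambda^{(n)}\ge0$.

*Bounded eigenvalues.* Suppose $\lambda^{(n)}\to\lambda\ne0$. The equation bounds $Z_n$ in $H^2$. Along a subsequence, $Z_n$ converges weakly to some $Z=(v,iw)$ with $\mathcal A_0Z=\lambda Z$. Set
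$$\phi_n^\pm=(v_n-v)\pm(w_n-w).$$
Multiplication by a bounded decaying function is compact from $H^2$ to $L^2$. Therefore
$$\bigl(\lambda\mp i(-\Delta+\omega)\bigr)\phi_n^\pm\to0\quad\text{in }L^2 .$$
Since $\operatorname{Im}\lambda\ge0$, this gives $\phi_n^-\to0$ in $H^2$. It also gives $\phi_n^+\to0$ in $H^2$ unless $\lambda\in i[\omega,\infty)$. By weak convergence,
$$\begin{aligned}\operatorname{Re}(v_n,w_n)&=\operatorname{Re}(v,w)+\tfrac14\|\phi_n^+\|^2+o(1),\\ \operatorname{Re}(X_{\varepsilon_n}v_n,w_n)&=\operatorname{Re}(Xv,w)+\tfrac14\bigl(\beta\|\nabla\phi_n^+\|^2+\delta\|\phi_n^+\|^2\bigr)+o(1).\end{aligned}\tag{5.3}$$

If $Z=0$, then $\|\phi_n^+\|^2\to2$. If $Z\ne0$, then $\lambda=i\tau$ with $\tau>0$, by Lemma 2.4. In that case the real and imaginary parts of $(v,w)$ are modes or zero, and $\operatorname{Re}(v,w)$ and $\operatorname{Re}(Xv,w)$ are the sums of their contributions.

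For $1/3<b<1/2$, Theorem 3.2 shows that in both cases the two quantities in (5.3) have positive lower limits. By (5.2), eventually $\operatorname{Re}\lambda^{(n)}<0$.

*Unbounded eigenvalues.* Suppose $\operatorname{Re}\lambda^{(n)}\ge0$ and $|\lambda^{(n)}|\to\infty$. Since $\operatorname{Re}(\mathcal A_\varepsilon Z,Z)\le C\|Z\|^2$, we have $\tau_n=\operatorname{Im}\lambda^{(n)}\to\infty$. The functions $\psi_n^\pm=v_n\pm w_n$ satisfy
$$\lambda^{(n)}\psi_n^\pm=(\mp i+\varepsilon_n\beta)\Delta\psi_n^\pm+O(1)\quad\text{in }L^2 .$$
Take the scalar product with $\psi_n^\pm$, and then the imaginary part:
$$\tau_n\|\psi_n^-\|^2+\|\nabla\psi_n^-\|^2\le C\|\psi_n^-\|,\qquad\|\nabla\psi_n^+\|^2=\tau_n\|\psi_n^+\|^2+O(1).$$
Thus $\psi_n^-\to0$ in $H^1$, $\|\psi_n^+\|^2\to2$, and $\|\nabla\psi_n^+\|\to\infty$. It follows that
$$\operatorname{Re}(v_n,w_n)\to\tfrac12,\qquad\operatorname{Re}(X_{\varepsilon_n}v_n,w_n)\to+\infty,$$
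which contradicts (5.2). The first assertion is proved.

*The case $b>1/2$.* Take $\ell$ and $\tau$ from Lemma 3.3, and restrict the operators to radial multiples of a fixed $Y_\ell$. There $i\tau$ is an isolated eigenvalue of $\mathcal A_0$, so $\mathcal A_\varepsilon$ has an eigenvalue tending to $i\tau$. Since $\tau<\omega$, along any sequence $\varepsilon_n\to0$ a subsequence of the normalized eigenvectors converges strongly, as shown above. The limit satisfies
$$\operatorname{Re}(v,w)>0>\operatorname{Re}(Xv,w).$$
By (5.2), the eigenvalue has positive real part for small $\varepsilon$. ∎

**Theorem 5.4.** *Fix $b<1$, with $b\ne1/3,1/2$. There is $\nu_0>0$, and for each $\nu\in(0,\nu_0)$ there is $\varepsilon_0>0$, such that for $0<\varepsilon<\varepsilon_0$ the pulse of Theorem 4.1 has the following properties.*

*(i) If $1/3<b<1/2$, then $0$ is a semisimple eigenvalue of $\mathcal A_\varepsilon$ of multiplicity $4$, the rest of the spectrum lies in $\operatorname{Re}\lambda\le-3\gamma$ for some $\gamma>0$, and the pulse is stable.*

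*(ii) If $b<1/3$, then $\mathcal A_\varepsilon$ has a positive eigenvalue with a radial eigenfunction.*

*(iii) If $b>1/2$, then $\mathcal A_\varepsilon$ has a pair of nonreal eigenvalues with positive real part.*

*Proof.* By Lemma 2.2, $\lambda_0$ has the sign of $1-3b$. Assertions (ii) and (iii), and the spectral part of (i), follow from Lemmas 5.2 and 5.3. The uniform gap exists because $\mathcal A_\varepsilon$ is sectorial and its spectrum is discrete in $\operatorname{Re}\lambda>-\varepsilon\delta$.

Nonlinear stability follows by the usual argument for a manifold of equilibria [He, Chapter 5], which we include. We work in the algebra $H^2(\mathbb R^3)$, where the equation is locally well posed. Let $\Pi$ be the spectral projection onto $\ker\mathcal A_\varepsilon$. Then
$$\|e^{t\mathcal A_\varepsilon}(1-\Pi)\|_{H^2\to H^2}\le Ce^{-2\gamma t}.$$
For $p=(\theta,y)$, let $U_p=e^{i\theta}U(\cdot-y)$. Near $U$, we can write uniquely $u=U_p+Z$ with $p$ small and $\Pi Z=0$. Since $F(U_p)=0$,
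$$F(U_p+Z)=\mathcal A_\varepsilon Z+\mathcal R,\qquad\|\mathcal R\|_{H^2}\le C\bigl(|p|+\|Z\|_{H^2}\bigr)\|Z\|_{H^2}.$$
The map $\Pi\,\partial_pU_p$ is invertible for small $p$, and $\Pi\mathcal A_\varepsilon=0$. Projecting the equation gives
$$|\dot p|+\|\dot Z-\mathcal A_\varepsilon Z\|_{H^2}\le C\bigl(|p|+\|Z\|_{H^2}\bigr)\|Z\|_{H^2}.$$
As long as $|p|+\|Z\|_{H^2}$ stays below a fixed small number, Duhamel's formula and Gronwall's lemma yield
$$\|Z(t)\|_{H^2}+|\dot p(t)|\le Ce^{-\gamma t}\|Z(0)\|_{H^2}.$$
For small initial data, these bounds keep the solution in that region for all time, and $p(t)$ converges exponentially. ∎

## 6. General coefficients

**Proposition 6.1.** *Fix parameters as in Theorem 5.4(i). Every equation (1.1) whose coefficients are close enough to those of (1.2) has a stable pulse, close to $U$ in $H^2$.*

*Proof.* Work first with functions which are even in each variable. On them $\mathcal A_\varepsilon$ is Fredholm of index zero, and $0$ is algebraically simple with eigenvector $JU$. Hence
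$$(Z,\omega')\mapsto\mathcal A_\varepsilon Z-\omega'JU$$
is an isomorphism from $\{Z\in H^2_{\rm even}:\Pi Z=0\}\times\mathbb R$ onto $L^2_{\rm even}$. The implicit function theorem gives a smooth pulse $\tilde U$ for all nearby coefficients.

Now drop the evenness. The linearization $\tilde{\mathcal A}$ at $\tilde U$ is close to $\mathcal A_\varepsilon$ in norm from $H^2$ to $L^2$. On the set
$$\{\operatorname{Re}\lambda\ge-\gamma,\ |\lambda|\ge\gamma\},$$
the resolvent of the sectorial operator $\mathcal A_\varepsilon$ is uniformly bounded from $L^2$ to $H^2$. By a Neumann series, $\tilde{\mathcal A}$ has no spectrum in this set, and its Riesz projection for $|\lambda|<\gamma$ has rank $4$. The range of this projection contains the four independent null vectors $J\tilde U$ and $\partial_j\tilde U$, so it equals the kernel. The nonlinear argument of Theorem 5.4 applies, with a smaller $\gamma$. ∎

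## 7. Appendix. An inequality for the flat wall

We use the notation of (2.2). In this section $k$ is any nonnegative number, and
$$B_\pm=D_\pm^*D_\pm+k^2=-\partial_z^2+k^2+W_\pm .$$

**Lemma 7.1.** *Let $\tau>0$, and let real functions $v,w\in H^1(\mathbb R)$ solve $B_+v=\tau w$ and $B_-w=\tau v$. Then $\|v\|^2\le2\|w\|^2$.*

*Proof.* All derivatives of $v$ and $w$ are in $L^2$. Put $p=D_-w$ and $y=D_+v$. Then
$$\tau v=D_-^*p+k^2w,\qquad\tau w=D_+^*y+k^2v,\tag{7.1}$$
and
$$k^2\|v\|^2+\|y\|^2=\tau(v,w)=k^2\|w\|^2+\|p\|^2.\tag{7.2}$$
Since $s'=-2s(1-s)$, integration by parts gives, for real $\phi$,
$$(D_-^*\phi,s\phi)=0,\qquad(D_+^*\phi,s\phi)=-2\int s^2\phi^2.\tag{7.3}$$

**Case 1: $\tau^2\ge k^2(1+k^2)$.** We have $vp+wy=(vw)'+(2-4s)vw$. Hence
$$\tau\bigl(\|v\|^2-\|w\|^2\bigr)=\int(8s-12s^2)vw=2\int s(vp+wy).$$
Multiply by $\tau$, and use (7.1) and (7.3):
$$\tau^2\bigl(\|v\|^2-\|w\|^2\bigr)=2k^2\int swp+\int\bigl(2k^2svy-4s^2y^2\bigr).$$
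Now $\int swp=2\int s(1-s)w^2\le\frac12\|w\|^2$, and $2k^2svy-4s^2y^2\le k^4v^2/4$. Thus
$$(\tau^2-k^4/4)\|v\|^2\le(\tau^2+k^2)\|w\|^2 .$$
The assumption on $\tau$ gives $\tau^2+k^2\le2(\tau^2-k^4/4)$, which settles this case.

**Case 2: $\tau^2<k^2(1+k^2)$.** Then $k>0$. We shall prove the pointwise bound $|p|\le k|w|$; by (7.2), it implies the lemma. We write $\phi^\pm=\max(\pm\phi,0)$.

*Signs.* Test the equations with $\pm w^\pm$ and $\pm v^\pm$. Since $B_-\ge k^2$, we obtain
$$k^2\|w^\pm\|\le\tau\|v^\pm\|,\qquad(B_+v^\pm,v^\pm)\le\tau\|w^\pm\|\,\|v^\pm\|\le\frac{\tau^2}{k^2}\|v^\pm\|^2 .$$
If both $v^+$ and $v^-$ were nonzero, the form of $B_+$ would be smaller than $(1+k^2)\|\cdot\|^2$ on the plane which they span. This contradicts (2.3). After a change of sign, we thus have $v\ge0$, and then $w\ge0$.

*Lower bound.* From (7.1) and $D_-+D_-^*=2(1-s)$,
$$(D_-^*+k)(kw+p)=\tau v+2k(1-s)w\ge0 .$$
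The quadratic form of $D_-^*+k$ is $\int(1-s+k)\phi^2$. Testing with $(kw+p)^-$ shows that $kw+p\ge0$.

*Upper bound.* Let $P=kw-p$, $Y=kv-y$, and $\hat B_\pm=D_\pm D_\pm^*+k^2$. By (2.2),
$$\hat B_-=B_-+4s(1-s)\ge k^2,\qquad\hat B_+=B_++12s(1-s)\ge1+k^2 .$$
Apply $D_-$ and $D_+$ to the two equations in (7.1). Since $D_-=D_++2s$, we get
$$\hat B_-p=\tau(y+2sv),\qquad\hat B_+y=\tau(p-2sw).$$
Consequently
$$\hat B_-P=\tau Y+2s\bigl(2k(1-s)w-\tau v\bigr),\qquad\hat B_+Y=\tau P+12ks(1-s)v+2\tau sw .$$
The first equation of (7.1) can be rewritten as $2k(1-s)w-\tau v=(D_-^*-k)P$. We arrive at the cooperative system
$$\bigl(\hat B_--2sD_-^*+2ks\bigr)P=\tau Y,\qquad\hat B_+Y\ge\tau P .$$
By (7.3), the quadratic form of the first operator is at least $k^2\|\cdot\|^2$. Testing with $-P^-$ and $-Y^-$ gives
$$k^2\|P^-\|\le\tau\|Y^-\|,\qquad(1+k^2)\|Y^-\|\le\tau\|P^-\| .$$
As $\tau^2<k^2(1+k^2)$, both negative parts vanish. So $p\le kw$, and the proof is complete. ∎
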